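\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[Three Steiner symmetrals]{Three Steiner symmetrals determine a planar convex body among all measurable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a convex body in the plane. There are three directions such that every measurable set having the same Steiner symmetrals (equivalently, the same X-rays) as $K$ in these directions coincides with $K$ up to a null set. The number three is best possible. In $\RR^n$ the same conclusion holds with a number of directions that depends only on $n$. In particular, seven X-rays, taken in two rounds, decide whether a measurable set in the plane is convex. A planar convex body also has a determining set of directions that survives small perturbations of the body and of the directions, unless the body is an ellipse.
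\end{abstract}

\maketitle

\section{Introduction}

A {\em convex body} in $\RR^n$ is a compact convex set with nonempty interior. Given a direction $u$ and a measurable set $E$ of finite volume, replace the intersection of $E$ with each line parallel to $u$ by a segment of the same measure centered on $u^\perp$. The result is the {\em Steiner symmetral} ${\rm s}_u E$. It records the measures of these intersections and nothing else, so it carries the same information as the {\em X-ray} of $E$ in the direction $u$.

When symmetrizations from a finite set of directions are applied one after another, the process converges. Klain \cite{Klain} proved this for convex bodies and asked whether convexity could be dropped. It can \cite{BBGV}; for arbitrary sequences of directions see \cite{Ulivelli}. When the symmetrizations are instead applied separately to the same body, one meets the inverse question, known as Hammer's X-ray problem \cite{Hammer}: do the sets
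\begin{align}
{\rm s}_{u_1} K, \ \ldots, \ {\rm s}_{u_m} K
\label{data}
\end{align}
determine $K$?

There are two classical answers in the plane. Giering \cite{Giering} showed that each convex body is distinguished from all other {\em convex} bodies by three directions chosen to suit it (see also \cite{Gard83}). Gardner and McMullen \cite{GM} showed that certain sets of four directions distinguish any two convex bodies. Both theorems assume that the unknown set is convex. They leave open the possibility that the data~(\ref{data}) also come from a set with holes, or from a cloud of small pieces.

Much less is known without that assumption. The planar sets determined among all measurable sets by two given X-rays were characterized by Lorentz \cite{Lorentz}; see also \cite{FLRS,KV}. Gardner proved that a convex polygon is determined among all measurable sets by three suitable X-rays \cite{Gard-poly}, and that a convex body is determined by a finite set of directions if it is exhausted by inscribed polygons with sides in those directions \cite{Gard-sets}. This work is surveyed in \cite[Chapters 1 and 2]{Gard-book}. For a general convex body it does not seem to have been known that any finite number of directions is enough.

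The main result of this article, Theorem~\ref{three}, is that three directions are always enough in the plane. It contains both Giering's theorem and Gardner's theorem on polygons, and the number three cannot be lowered. Theorem~\ref{higher} gives the corresponding statement in $\RR^n$, with a number of directions that depends only on $n$. The passage to higher dimensions rests on Theorem~\ref{stable}: every planar convex body other than an ellipse has a determining set of bounded size that continues to work when the body and the directions are perturbed.

As in Giering's theorem, the directions depend on the body. They can be found without prior knowledge of it by taking four preliminary X-rays (Corollary~\ref{seven}), and one finite set serves for any compact family of planar bodies that contains no ellipse (Corollary~\ref{compact}). Whether one finite set serves for all convex bodies is not settled here.

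\section{Background and basic properties of X-rays}

The X-ray of an integrable function $h$ in the direction $u$ is the function
$$x \longmapsto \int_{\RR} h(x+tu)\,dt, \qquad x \in u^\perp.$$
Equalities and inequalities between integrable functions are meant almost everywhere. Throughout, $U$ is a finite set of directions, at least two of which are not parallel, and $B$ is the closed unit ball.

Let $K$ be a convex body. Call an integrable function $h$ a {\em ghost} for $(K,U)$ if its X-rays in the directions of $U$ vanish and
$$h \leq 0 \ \hbox{ on } K, \qquad h \geq 0 \ \hbox{ off } K.$$
Say that $U$ {\em identifies} $K$ if the only ghost is $h=0$. This property is preserved when an invertible affine map is applied to $K$ and its linear part is applied to $U$.

If ${\rm s}_u E = {\rm s}_u K$ up to null sets for all $u \in U$, then $1_E - 1_K$ is a ghost. So if $U$ identifies $K$, then $E = K$ up to a null set. More generally, $1_K$ is then the only integrable density $0 \leq f \leq 1$ with the given X-rays.

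A {\em ridge sum} is a finite sum of locally bounded Borel functions, each constant along the lines in some direction of $U$. The use of ridge sums in part (c) below is the additivity method of \cite{FLRS}.

\begin{lemma}\label{basic}
Let $h$ be a ghost for $(K,U)$, and let $u \in U$.
\begin{enumerate}
\item[(a)] Let $S$ be a measurable union of lines parallel to $u$. If $h$ vanishes on $S \cap K$, or on $S \setminus K$, then $h$ vanishes on $S$.
\item[(b)] The function $h$ vanishes off the cylinder $K + \RR u$. In particular, it has bounded support.
\item[(c)] If $\Phi$ is a ridge sum, then $\int \Phi h = 0$. Hence $\Phi h \leq 0$ implies $\Phi h = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the function $h$ has one sign on $S$ and $\int_S h = 0$. Part (b) follows, since two nonparallel cylinders have bounded intersection. Part (c) is Fubini's theorem.
\end{proof}

For example, every quadratic polynomial on $\RR^2$ is a ridge sum for any three pairwise nonparallel directions. This gives the known fact that any three such directions identify an ellipse.

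A {\em rectangle} will always be nondegenerate, with sides parallel to the coordinate vectors $e_1,e_2$. It is {\em inscribed} in $K$ if its vertices lie on $\partial K$. The following observation is also known; compare \cite{Gard-sets,KV}.

\begin{lemma}\label{rect}
Suppose that $I \times J$ is a rectangle inscribed in $K \subset \RR^2$. Every ghost for $(K,\{e_1,e_2\})$ vanishes on $I \times J$ and on $(\RR \setminus I) \times (\RR \setminus J)$.
\end{lemma}

\begin{proof}
The second set consists of four open quadrants. None of them meets $K$, since otherwise the corresponding vertex of the rectangle would be interior to $K$. Apply Lemma~\ref{basic}(c) to $\Phi = 1_I(x) + 1_J(y) - 1$.
\end{proof}

For a planar convex body $K$, denote by $[l(y), r(y)]$ its horizontal chord at height $y$, and by $[b(x), t(x)]$ its vertical chord over $x$. The functions $l,b$ are convex, the functions $r,t$ are concave, and all four are continuous on their closed intervals of definition.

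\section{One-sided bodies}

Call a planar convex body $K$ {\em one-sided} if there are no $x < x'$ and $y < y'$ such that
$$(x,y),\ (x',y') \in K \qquad \hbox{and} \qquad (x,y'),\ (x',y) \notin K.$$
Nothing is assumed about the mirror image of this configuration. The definition is symmetric in the two coordinates, and it is equivalent to each of the following conditions:
\begin{align}
&\hbox{there are no $y<y'$ with $l(y) < l(y')$ and $r(y) < r(y')$;} \label{hor}\\
&\hbox{there are no $x<x'$ with $b(x) < b(x')$ and $t(x) < t(x')$.} \label{ver}
\end{align}
Indeed, the forbidden configuration gives $l(y) \leq x < l(y')$ and $r(y) < x' \leq r(y')$. Conversely, if (\ref{hor}) fails, take $x = l(y)$ and $x' = r(y')$. Exchanging the coordinates gives (\ref{ver}).

\begin{proposition}\label{position}
Every planar convex body has an affine image that is one-sided and in which the square $[0,1]^2$ is inscribed.
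\end{proposition}

The second step of the proof uses Matheron's relation between inscribed parallelograms and the gradient of the covariogram; see \cite{AB}. The short computation that is needed is included.

\begin{proof}
If $\partial K$ contains a segment, rotate $K$ to make this segment horizontal. If $K$ is strictly convex, the horizontal direction will be chosen in Step 2. Let $w = r-l$, a concave function, and let $w^*$ be its maximum. After a reflection, the bottom chord of $K$ is at least as long as the top chord. Let $e$ be the length of the bottom chord, so that $e = 0$ exactly when $K$ is strictly convex.

Suppose first that $e = w^*$. The right derivatives at the bottom then satisfy $r' \leq l'$, so after a horizontal shear $r$ is nonincreasing and $l$ is nondecreasing. Thus (\ref{hor}) holds, and any intermediate horizontal chord is the top side of an inscribed rectangle. Translating and rescaling the axes finishes this case. From now on let $e < w^*$.

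\medskip
{\em Step 1: The slope function.} For $e \leq \ell < w^*$ write
$$\{y : w(y) \geq \ell\} = [\alpha,\beta], \qquad \alpha = \alpha(\ell), \quad \beta = \beta(\ell).$$
Then $w(\alpha) = w(\beta) = \ell$, and
$$s(\ell) = \frac{l(\beta) - l(\alpha)}{\beta - \alpha} = \frac{r(\beta) - r(\alpha)}{\beta - \alpha}$$
is a continuous function of $\ell$.

We claim that $s(\ell)$ has a finite limit as $\ell \rightarrow w^*$. If $w = w^*$ on a nondegenerate interval, then $l$ and $r$ are affine there, and the limit is their common slope. Otherwise $\alpha$ and $\beta$ tend to the same interior height $y^*$. Now $s(\ell)$ is a convex combination of left and right difference quotients of $r$ at $y^*$, with weights in the ratio $(y^* - \alpha) : (\beta - y^*)$. If $r$ is differentiable at $y^*$, the claim follows. If it is not, then the one-sided derivatives of $w$ at $y^*$ do not both vanish, and $w(\alpha) = w(\beta)$ shows that the ratio of the weights tends to $|w'_+(y^*)| : w'_-(y^*)$. The claim follows again.

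Consequently $s$ attains either its supremum or its infimum at some point $\ell_0 \in [e, w^*)$.

\medskip
{\em Step 2: One may take $\ell_0 > 0$.} This requires proof only when $K$ is strictly convex. It is enough to choose the horizontal direction so that $s(\ell_1) = s(0)$ for some $\ell_1 \in (0,w^*)$. For $a \in \RR^2$ let
$$g(a) = {\rm area}\big(K \cap (K+a)\big), \qquad W(a) = \max_{p,q \in K} \det(a,p-q).$$
The function $W$ is a norm. Fix $c > 0$ so small that $g$ is positive somewhere on $\{W \geq c\}$, and let $a$ maximize $g$ on this set. Rotate so that $a = (\ell_1,0)$ with $\ell_1 > 0$. Since $g(a) > 0$, we have $\ell_1 < w^*$.

Let $d = (d_1,d_2)$ be the vector from the lowest point of $K$ to the highest, so that $s(0) = d_1/d_2$. For all real $\tau$,
$$W(a + \tau d) \geq \det(a + \tau d, d) = \det(a,d) = W(a) \geq c.$$
Hence $g(a + \tau d)$ is largest at $\tau = 0$. Let $Y$ be a compact interval of interior heights containing $[\alpha(\ell_1),\beta(\ell_1)]$ in its interior. For small $\tau$,
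$$g(a + \tau d) = \int_Y \big( r(y) - l(y - \tau d_2) - \ell_1 - \tau d_1 \big)_+ \, dy.$$
Since $l$ is Lipschitz near $Y$, we may differentiate under the integral at $\tau=0$ to obtain
$$0 = \int_{\alpha}^{\beta} \big( d_2\, l'(y) - d_1 \big)\, dy = (\beta - \alpha)\big(d_2\, s(\ell_1) - d_1\big).$$
Thus $s(\ell_1) = s(0)$.

\medskip
{\em Step 3: One-sidedness.} After a horizontal shear, and the reflection $x \mapsto -x$ if necessary, we have
$$s(\ell_0) = 0, \qquad s \leq 0 \ \hbox{ on } [e,w^*).$$
The two chords of length $\ell_0$ now span an inscribed rectangle. Suppose that (\ref{hor}) fails for some $y<y'$, so that both $l$ and $r$ have positive mean slope over $[y,y']$.

If $w(y) > w(y')$, let $\ell = \max\{w(y'),e\}$. Then $\alpha(\ell) \leq y$ and $\beta(\ell) \leq y'$, and the concavity of $r$ gives $s(\ell) > 0$.

If $w(y) \leq w(y')$, let $\ell = w(y)$. The concavity of $w$ gives $\ell \geq e$. When $\ell < w^*$ we have $\alpha(\ell) = y$ and $\beta(\ell) \geq y'$, and the convexity of $l$ gives $s(\ell) > 0$. When $\ell = w^*$, the limit of $s$ found in Step 1 is positive.

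Each case contradicts $s \leq 0$, so $K$ is one-sided. A translation and a positive rescaling of each axis preserve this property and turn the rectangle into $[0,1]^2$.
\end{proof}

\section{Determination by three directions}

Let $K$ be one-sided, with $[0,1]^2$ inscribed, and let $h$ be a ghost for $(K,\{e_1,e_2\})$. By Lemma~\ref{rect}, $h$ is carried by the four half-strips that extend from the sides of the square. Call these the top, bottom, left and right {\em arms}. For $0 \leq x \leq 1$ define
$$M(x) = \int_{[0,x] \times (1,\infty)} h \; = \; - \int_{[0,x] \times (-\infty,0)} h.$$
The function $M$ is absolutely continuous. Since $h$ has integral zero over $\{y > 1\}$, we have $M(0) = M(1) = 0$.

Two X-rays need not force $h$ to vanish. They do force $M$ to have one sign.

\begin{lemma}\label{sign}
$M \leq 0$ on $[0,1]$.
\end{lemma}

\begin{proof}
Call $[p,q] \subseteq [0,1]$ a {\em top interval} if, for some $c \geq 1$, we have $t \geq c$ on $[p,q]$ and $t \leq c$ on the rest of $[0,1]$. Since $h$ has integral zero over $\{y > c\}$, a top interval satisfies
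\begin{align}
M(q) - M(p) = \int_{[p,q] \times (1,c)} h \; - \int_{([0,1] \setminus [p,q]) \times (c,\infty)} h \; \leq \; 0,
\label{top}
\end{align}
because the first region lies in $K$ and the second misses $K$. Similarly, call $[p,q]$ a {\em bottom interval} if, for some $c \leq 0$, we have $b \leq c$ on $[p,q]$ and $b \geq c$ on the rest of $[0,1]$. The second formula for $M$ shows that a bottom interval satisfies
\begin{align}
M(q) - M(p) \geq 0.
\label{bottom}
\end{align}

Suppose that $M^* = \max M > 0$. For $0 < \gamma < M^*$, let $p = p(\gamma)$ and $q = q(\gamma)$ be the smallest and largest points at which $M = \gamma$. Then $0 < p < q < 1$, and $M < \gamma$ outside $[p,q]$. We claim that
\begin{align}
t(p') < t(q) \ \hbox{ for } 0 \leq p' < p, \qquad b(p) < b(q') \ \hbox{ for } q < q' \leq 1.
\label{outer}
\end{align}
If $t(p') \geq t(q)$ for some $p' \in [0,p)$, take the smallest such $p'$. By concavity $[p',q]$ is a top interval, and (\ref{top}) gives $M(p') \geq \gamma$, which is false. If $b(q') \leq b(p)$ for some $q' \in (q,1]$, take the largest such $q'$. Then $[p,q']$ is a bottom interval, and (\ref{bottom}) gives $M(q') \geq \gamma$, which is also false. This proves (\ref{outer}).

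By continuity, $t(p) \leq t(q)$ and $b(p) \leq b(q)$. If the first inequality were strict, the pair $p<q'$ would violate (\ref{ver}) for $q'$ slightly larger than $q$. If the second were strict, the pair $p'<q$ would violate (\ref{ver}) for $p'$ slightly smaller than $p$. So both are equalities, and
$$Q_\gamma = [p,q] \times [b(p), t(p)]$$
is an inscribed rectangle. By Lemma~\ref{rect}, $h$ vanishes on the open set $O = \bigcup_\gamma {\rm int}\, Q_\gamma$.

As $\gamma'$ increases to $\gamma$, the points $p(\gamma')$ increase strictly to $p(\gamma)$. Hence $O$ contains the vertical chord of $K$ over $p(\gamma)$, apart from its endpoints. Let $P = \{p(\gamma) : 0 < \gamma < M^*\}$. This is a Borel set, being the range of a monotone function. We have shown that $h$ vanishes on $K \cap (P \times \RR)$, and so on all of $P \times \RR$, by Lemma~\ref{basic}(a). Therefore $M' = 0$ almost everywhere on $P$. Since $M$ is absolutely continuous, $M(P)$ is a null set. But $M(P) = (0,M^*)$, a contradiction.
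\end{proof}

A third X-ray, taken along a diagonal of the square, now removes the ghost.

\begin{theorem}\label{three}
Every convex body $K \subset \RR^2$ is identified by some three directions $u_1,u_2,u_3$. In particular, if $E$ is measurable and ${\rm s}_{u_i} E = {\rm s}_{u_i} K$ for $i = 1,2,3$, then $E = K$ up to a null set.
\end{theorem}

\begin{proof}
Put $K$ in the position given by Proposition~\ref{position}, and let $h$ be a ghost for the directions $e_1$, $e_2$ and $e_1 - e_2$. Define $M$ as above, and let
$$N(y) = \int_{(1,\infty) \times [0,y]} h, \qquad 0 \leq y \leq 1.$$
Lemma~\ref{sign} gives $M \leq 0$. Its hypotheses are symmetric in the two coordinates, so $N \leq 0$ as well. The ridge sum
$$\Phi(x,y) = (x+y-1)_+ - (x-1)_+ - (y-1)_+$$
equals $x$ on the top arm, equals $y$ on the right arm, and vanishes on the other two arms. Therefore
$$0 = \int \Phi h = \int_0^1 x M'(x)\,dx + \int_0^1 y N'(y)\,dy = - \int_0^1 M - \int_0^1 N.$$
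It follows that $M = N = 0$.

The restriction of $h$ to any one arm thus has vanishing horizontal and vertical X-rays, and is itself a ghost for $(K,\{e_1,e_2\})$. On the top arm the ridge sum $t(x) - y$ is positive in the interior of $K$ and negative off $K$. By Lemma~\ref{basic}(c), $h$ vanishes on this arm. The other three arms are treated in the same way.
\end{proof}

That two directions may fail is known \cite[Chapter 1]{Gard-book}. In the present setting the proof is short.

\begin{proposition}\label{two}
There is a planar convex body that is not determined among measurable sets by any two of its Steiner symmetrals.
\end{proposition}

\begin{proof}
Let $v_1,v_2$ be unit vectors at an angle of $\pi/3$, and let
$$K = \{ z \in B : |z \cdot v_1| \leq 0.99, \ |z \cdot v_2| \leq 0.98 \}.$$
A linear symmetry of $K$ preserves the unit circle and sends each $v_i$ to $\pm v_i$, so it cannot be a reflection. Take any two directions as oblique coordinate axes. Since $K$ is not invariant under $(x,y) \mapsto (x,-y)$, there is an interior point $(x,y)$ with $(x,-y) \notin K$. Remove small congruent disks centered at $\pm(x,y)$, and add copies of them centered at $\pm(x,-y)$. The two symmetrals do not change.
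\end{proof}

Although the three directions depend on $K$, they can be found by measurement.

\begin{corollary}\label{seven}
Let $E \subset \RR^2$ be an unknown measurable set of finite positive area. Four X-rays in fixed directions, followed by three more in directions that depend on the results, decide whether $E$ is a convex body up to a null set. If it is, they determine it.
\end{corollary}

\begin{proof}
By \cite{GM} there are four directions in which no two different convex bodies have the same X-rays. If no convex body matches these four X-rays of $E$, then $E$ is not convex. Otherwise exactly one body $K$ matches them. The three directions of Theorem~\ref{three} for $K$ then decide whether $E=K$.
\end{proof}

\section{Stable determination}

Say that $U$ identifies $K$ {\em stably} if every sufficiently small perturbation of $U$ identifies every convex body sufficiently close to $K$ in the Hausdorff metric. The proof of Theorem~\ref{three} uses an extremal parallelogram and does not give this property. We obtain it by a different argument,which first clears a thin strip of ghosts. The following lemma shows that a strip is enough.

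\begin{lemma}\label{fill}
Let $h$ be a ghost for a planar convex body $K$ and the three directions of slopes $0$, $\eta_1$ and $-\eta_2$. Suppose that $K$ and the support of $h$ lie in $\{|x| \leq A\}$, and that $h$ vanishes on a horizontal strip of width $d$, each of whose lines meets $K$. If $0 < \eta_1, \eta_2 < d/(2A)$, then $h = 0$.
\end{lemma}

\begin{proof}
Let the strip be $\{0 < y < d\}$. No line in one of the three directions meets the support of $h$ on both sides of it. The parts of $h$ above and below the strip are therefore both ghosts, and by symmetry we may assume that $h = 0$ on $\{y < d\}$. Concavity of $r$ and convexity of $l$ give
\begin{align}
r(y') - r(y) \leq \frac{y' - y}{\eta_1}, \qquad l(y') - l(y) \geq -\frac{y' - y}{\eta_2}
\label{steep}
\end{align}
for all heights $d \leq y \leq y'$ of $K$.

Suppose that $h \neq 0$, and let $y_0 \geq d$ be the largest number such that $h$ vanishes on $\{y < y_0\}$. By Lemma~\ref{basic}(b), $y_0$ is below the top of $K$, so $l(y_0) < r(y_0)$. For $c$ slightly larger than $y_0$, consider the open half-planes
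$$R_c = \{ y - c < \eta_1 (x - r(c)) \}, \qquad L_c = \{ y - c < -\eta_2 (x - l(c)) \}.$$
There is $y_1 > y_0$ such that $R_c \cap L_c \subset \{y < y_0\}$ whenever $y_0 < c < y_1$. For such $c$ let
$$\Phi_c = 1_{\{y < c\}} - 1_{R_c} - 1_{L_c}.$$
By (\ref{steep}), a point of $K$ at height at least $c$ lies in neither half-plane, and a point outside $K$ at a height between $y_0$ and $c$ lies in one of them. Hence, above the height $y_0$, we have $\Phi_c \geq 0$ on $K$ and $\Phi_c \leq 0$ off $K$. By Lemma~\ref{basic}(c), $h$ vanishes on the open set $\{y > c\} \cap (R_c \cup L_c)$.

Each point $(x,y) \notin K$ with $y_0 < y < y_1$ belongs to this open set when $c$ is slightly smaller than $y$. By Lemma~\ref{basic}(a), $h$ vanishes on $\{y_0 < y < y_1\}$. This contradicts the choice of $y_0$.
\end{proof}

The strip will come from a quantity that is monotone along chords. Suppose that the origin $o$ is interior to $K$. Given a ghost $h$, let $\psi(\theta)$ be its integral over the unbounded sector of polar angles from $0$ to $\theta$. Since $\int h = 0$, this defines a continuous function on the circle. Regard it also as a function on $\partial K$, parametrized by polar angle.

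\begin{lemma}\label{chord}
Let a line in a direction of $U$ meet the interior of $K$ and miss $o$. Label the endpoints $P,Q$ of its chord so that the triangle $oPQ$ is counterclockwise. Let $H$ be the open half-plane bounded by the line and not containing $o$, and let $C$ be the closed cone generated by $P$ and $Q$. Then
$$\psi(Q) \leq \psi(P),$$
and equality implies that $h$ vanishes on $H \setminus C$.
\end{lemma}

\begin{proof}
Since $\int_H h = 0$,
$$\psi(Q) - \psi(P) = \int_C h = \int_{C \setminus H} h - \int_{H \setminus C} h.$$
The triangle $C \setminus H$ lies in $K$, while $H \setminus C$ misses $K$.
\end{proof}

Call $P \in \partial K$ {\em smooth} if $K$ has a unique supporting line at $P$. All but countably many boundary points are smooth. Let $f_P$ be the affine function that measures distance from this line and is nonnegative on $K$. If $P,Q,R$ are smooth points with three different tangent lines, then none of them lies on the tangent at another, and we may define
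$$\lambda(P,Q,R) = \frac{f_P(Q)}{f_Q(P)} \cdot \frac{f_Q(R)}{f_R(Q)} \cdot \frac{f_R(P)}{f_P(R)}.$$
Reversing the order of the points replaces $\lambda$ by $1/\lambda$. The equation $\lambda = 1$ is the classical Ceva condition for a conic to touch the three tangents at the three points.

\begin{lemma}\label{ceva}
If $K$ is not an ellipse, then $\lambda(P,Q,R) \neq 1$ for some such triple. If in addition $B \subseteq K \subseteq \frac{3}{2} B$, the triple can be chosen so that also $30^{-3} \leq \lambda \leq 30^3$.
\end{lemma}

\begin{proof}
Fix smooth points $Q,R$ with different tangents, and let $f$ be a nonzero affine function vanishing at both. Suppose that $\lambda(P,Q,R) = 1$ for every smooth point $P$ of an open arc $\Gamma \subset \partial K$ that misses the two tangents. For such $P$ the affine function
$$\frac{f_Q}{f_Q(P)} + \frac{f_R}{f_R(P)} - \frac{2f}{f(P)}$$
vanishes at $P$, and $\lambda = 1$ says that its values at $Q$ and $R$ are proportional to those of $f_P$. It is therefore a multiple of $f_P$. Its linear part is the differential of $\log (f_Q f_R / f^2)$ at $P$. So this locally Lipschitz function has derivative zero almost everywhere along $\Gamma$, and $\Gamma$ lies on a nondegenerate conic $f_Q f_R = c f^2$.

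If $\lambda=1$ for all triples, then $\partial K$ contains such a conic arc. Taking $Q$ and $R$ inside this arc, we find that $\partial K$ is a nondegenerate conic near each of its points. Hence $K$ is an ellipse.

Now let $B \subseteq K \subseteq \frac32 B$, and consider only triples in which each pair of points subtends an angle of at least $110^\circ$ at $o$. Each side of such a triangle meets the disk $0.9B$, so the six factors in $\lambda$ lie between $0.1$ and $3$. If $\lambda = 1$ for all these triples, the first paragraph again applies near every point of $\partial K$, and $K$ is an ellipse.
\end{proof}

In the next proof, nearby triangles give contractions of an interval whose images overlap. That such a covering survives perturbation is the idea behind the blenders of Bonatti and D\'{\i}az \cite{BD}.

\begin{theorem}\label{stable}
There is an absolute constant $m$ such that every planar convex body other than an ellipse is stably identified by some set of at most $m$ directions. No finite set of directions identifies an ellipse stably.
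\end{theorem}

\begin{proof}
Let $K_0$ be a body other than an ellipse. By Lemma~\ref{ceva}, after relabeling and a reflection if necessary, there is a counterclockwise triple $P_0,Q_0,R_0$ of smooth points with $\lambda = \lambda(P_0,Q_0,R_0) < 1$. Put the origin inside this triangle, with $P_0$ at polar angle $0$. Let $u(s)$ be the direction of $P_0Q_0$ rotated through the angle $s$.

\medskip
{\em Step 1: The return map.} Let $K$ be close to $K_0$, and let $v,v'$ be close to the directions of $Q_0R_0$ and $R_0P_0$. Start at the point of $\partial K$ with small polar angle $\theta$, and follow three successive chords in the directions $u(s)$, $v$, $v'$. Denote the polar angle of the final point by $F(\theta,s)$. Then $F(0,0) \rightarrow 0$ as $K,v,v'$ approach their unperturbed values.

There is a constant $c \neq 0$ with the following property. For every $\varepsilon > 0$ there is $\delta > 0$ such that, for all sufficiently small perturbations,
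\begin{align}
F(\theta,s) + \lambda \theta - cs \quad \hbox{is $\varepsilon$-Lipschitz on } [-\delta,\delta]^2.
\label{linear}
\end{align}
To see this, note that two nearby chords $PQ$ and $P'Q'$, in the unit directions $u(s)$ and $u(s')$, satisfy
$$\det\big(u(s), Q' - Q\big) - \det\big(u(s), P' - P\big) = |Q' - P'| \sin (s' - s).$$
Because $P_0$ and $Q_0$ are smooth points of $K_0$, all secants of $\partial K$ near either point are nearly parallel to the tangent there. The identity therefore expresses the displacement of $Q$ as a linear combination of the displacement of $P$ and of $s'-s$, with nearly constant coefficients. In terms of arc length the first coefficient is close to $-f_{P_0}(Q_0)/f_{Q_0}(P_0)$, and the second is close to a nonzero constant. The other two sides are treated in the same way, with their directions fixed. The conversion factors between arc length and polar angle cancel around the triangle, and (\ref{linear}) follows. Rescale the parameter $s$ so that $c = 1$.

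\medskip
{\em Step 2: Overlapping contractions.} Let $k = \lceil 2/\lambda \rceil$. Choose in turn
$$\varepsilon < \min\Big\{ \frac{1-\lambda}{2}, \frac{1}{8k} \Big\}, \qquad \delta \hbox{ as in (\ref{linear})}, \qquad 0 < \eta < \frac{(1-\lambda)\delta}{2(k+1)}.$$
Allow only perturbations for which $|F(0,0)| < \eta/4$. For each integer $|i| \leq k$, let $s_i$ be any number within $\eta/4$ of $i\eta$, and put $F_i = F(\,\cdot\,,s_i)$. By (\ref{linear}), each $F_i$ is a contraction of $[-\delta,\delta]$ into itself, and
$$|F_i(\theta) + \lambda\theta - i\eta| \leq \eta \qquad \hbox{on } I = [-k\eta, k\eta].$$
Since $\lambda k \geq 2$, the image $F_i(I)$ contains $[(i-1)\eta,(i+1)\eta]$. These images cover $I$.

Let $h$ be a ghost for $K$ and the directions $v$, $v'$, $u(s_i)$. Lemma~\ref{chord} gives $\psi \circ F_i \leq \psi$ on $[-\delta,\delta]$. Let $\theta, \theta' \in I$. By the covering property, for every $j$ there is a composition $G_j$ of $j$ of the maps $F_i$ with $\theta' \in G_j(I)$. Then $G_j(\theta) \rightarrow \theta'$, so $\psi(\theta') \leq \psi(\theta)$. Thus $\psi$ is constant on $I$.

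\medskip
{\em Step 3: A strip without ghosts.} If $|\theta| < \eta$, then $F_0(\theta) \in I$. So equality holds in Lemma~\ref{chord} for each of the three chords that define $F_0(\theta)$. Let $H_\theta$ and $C_\theta$ be the half-plane and the cone belonging to the first of them. Then $h$ vanishes on the open set $H_\theta \setminus C_\theta$.

The lines $\partial H_\theta$, for $|\theta| < \eta$, sweep out an open strip $S$ parallel to $u(s_0)$. A point of $\partial H_\theta$ outside $K$ is also outside $C_\theta$, and so lies in $H_{\theta'} \setminus C_{\theta'}$ for a suitable $\theta'$ near $\theta$. Hence $h$ vanishes on $S \setminus K$, and by Lemma~\ref{basic}(a) it vanishes on $S$.

The width of $S$ is bounded below, uniformly under small perturbations. By Lemma~\ref{basic}(b), applied to $v$ and $v'$, the support of $h$ lies in a fixed disk. Add the two directions $u(\pm\eta')$, where $\eta' > 0$ is sufficiently small, and allow only perturbations of the directions that are much smaller than $\eta'$. Lemma~\ref{fill} then shows that every ghost vanishes. We have stably identified $K_0$ with $2k+5$ directions.

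\medskip
{\em Step 4: A uniform bound.} Suppose that $K_0$ has an affine image lying between $B$ and $\rho B$ for some $\rho < \frac32$. Then Lemma~\ref{ceva} lets us take $k \leq 2 \cdot 30^3$. By John's theorem, every other body has an affine image lying between $B$ and $2B$. The set of all such images is compact and contains no ellipse. It is therefore covered by finitely many of the open neighborhoods constructed above, and the bound $m$ follows.

\medskip
{\em Step 5: Ellipses.} Here we use the standard example from \cite{GM}. The two sets of alternate vertices of a regular $2N$-gon span two different $N$-gons. These are exchanged by reflection in the perpendicular bisector of any edge of the $2N$-gon, so they have the same X-rays in all of its edge directions. As $N \rightarrow \infty$, the polygons approach a disk and these directions become dense.
\end{proof}

Compactness gives the first assertion below. The second uses also the fact that any three directions identify an ellipse.

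\begin{corollary}\label{compact}
If a compact family of planar convex bodies contains no ellipse, then one finite set of directions identifies all of its members. Moreover, every planar convex body is identified by at most $m$ directions taken from any prescribed dense set, such as the set of directions with rational slope.
\end{corollary}

\section{Higher dimensions}

If $U$ lies in a two-dimensional subspace $\xi$ of $\RR^n$, then by Fubini's theorem the restriction of a ghost to almost every translate of $\xi$ has vanishing X-rays in the directions of $U$. Theorem~\ref{three} cannot simply be applied to these sections, because its directions vary with the section. Stability, however, takes care of an open set of sections, and Lemma~\ref{fill} spreads the conclusion to the whole body.

\begin{theorem}\label{higher}
For each $n$ there is a number $m_n$ such that every convex body in $\RR^n$ is identified by some set of at most $m_n$ directions. If the body has $C^1$ boundary, then $m + 2(n-1)$ directions suffice, where $m$ is the constant of Theorem~\ref{stable}.
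\end{theorem}

\begin{proof}
Let $n \geq 3$. If $K$ is an ellipsoid, three coplanar directions identify it, section by section. Otherwise some two-dimensional plane through the interior of $K$ meets it in a body that is not an ellipse, by a classical characterization of ellipsoids \cite[\S 16]{Busemann}. Assume that this plane is a subspace $\xi$ and that the origin is interior to $K$.

By Theorem~\ref{stable}, a set $U_0 \subset \xi$ of at most $m$ directions identifies all nearby parallel sections. Hence there is $\rho > 0$ such that every ghost for $(K,U_0)$ vanishes on $\xi + \rho B$. By Lemma~\ref{basic}(b), there is also $A$ such that the ball $AB$ contains $K$ and the supports of all these ghosts.

Fix a unit vector $e \in U_0$, and let $D$ be the orthogonal projection of $K$ onto $e^\perp$. Choose a finite set $Z$ of unit vectors spanning $e^\perp$, such that each point of $\partial D$ lies on a line that has its direction in $Z$ and meets ${\rm int}\, D$. If $K$ has $C^1$ boundary, then so does $D$, and any basis will do. In general, John's theorem provides affine coordinates on $e^\perp$ in which $D$ lies between the concentric balls of radii $1$ and $n-1$. A $\frac{1}{2n}$-net of directions in these coordinates has the required property, and can be chosen with at most $(4n+1)^{n-1}$ elements.

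For $\eta > 0$ let
$$U_\eta = U_0 \cup \{ e \pm \eta z : z \in Z \}.$$
Call $p \in e^\perp$ {\em clear} if it has a neighborhood $V$ in $e^\perp$ such that, for all sufficiently small $\eta$, every ghost for $(K,U_\eta)$ vanishes on $V + \RR e$. The origin is clear.

Suppose that $p \in {\rm int}\, D$ is clear, and let $z \in Z$. We may take $V \subset D$ to be a ball about $p$, of radius $d$. Every line in $e^\perp$ that is parallel to $z$ and passes within $d/2$ of $p$ meets $V$ in a segment of length at least $d$. For sufficiently small $\eta < d/(2A)$, Lemma~\ref{fill} applies in the plane lying over almost every such line, with $e$ as the horizontal direction. It follows that every point of $p + \RR z$ is clear.

Since $Z$ spans $e^\perp$, every point of ${\rm int}\, D$ can be joined to the origin within ${\rm int}\, D$ by a polygonal path with edges parallel to vectors of $Z$. So every point of ${\rm int}\, D$ is clear. By the choice of $Z$, every point of $\partial D$ is clear as well. Since $D$ is compact, there is a single $\eta$ for which every ghost vanishes on $D + \RR e$. By Lemma~\ref{basic}(b), $U_\eta$ identifies $K$. It has at most $m + 2|Z|$ elements.
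\end{proof}

Four coplanar directions as in \cite{GM} distinguish any two convex bodies in $\RR^n$. The proof of Corollary~\ref{seven} therefore shows that $m_n + 4$ X-rays, taken in two rounds, decide whether a measurable subset of $\RR^n$ is a convex body up to a null set.

\section{Open questions}

\noindent
{\em 1. One set of directions for all bodies}\\

Is there a finite set of directions that identifies every planar convex body? Corollary~\ref{compact} leaves out bodies that are very thin and bodies that are very close to an ellipse. The example at the end of the proof of Theorem~\ref{stable} shows that a positive answer must use arithmetic properties of the directions, as the Gardner--McMullen theorem does.\\

\noindent
{\em 2. The number of directions in higher dimensions}\\

The bound in Theorem~\ref{higher} is linear in $n$ for smooth bodies and very large in general. Is a linear bound always valid? Do three directions suffice in $\RR^3$?\\

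\noindent
{\em 3. Inexact data}\\

Suppose that the three symmetrals of $E$ in Theorem~\ref{three} differ from those of $K$ by sets of area at most $\varepsilon$. How large can the symmetric difference of $E$ and $K$ be? The proof of Lemma~\ref{sign} gives no rate.

\begin{thebibliography}{99}

\bibitem{AB}
G.~Averkov and G.~Bianchi, \emph{Confirmation of Matheron's conjecture on the covariogram of a planar convex body}, J. Eur. Math. Soc. \textbf{11} (2009), 1187--1202.

\bibitem{BBGV}
G.~Bianchi, A.~Burchard, P.~Gronchi, and A.~Vol\v{c}i\v{c}, \emph{Convergence in shape of Steiner symmetrizations}, Indiana Univ. Math. J. \textbf{61} (2012), 1695--1710.

\bibitem{BD}
C.~Bonatti and L.~J. D\'{\i}az, \emph{Persistent nonhyperbolic transitive diffeomorphisms}, Ann. of Math. (2) \textbf{143} (1996), 357--396.

\bibitem{Busemann}
H.~Busemann, \emph{The Geometry of Geodesics}, Academic Press, New York, 1955.

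\bibitem{FLRS}
P.~C. Fishburn, J.~C. Lagarias, J.~A. Reeds, and L.~A. Shepp, \emph{Sets uniquely determined by projections on axes I. Continuous case}, SIAM J. Appl. Math. \textbf{50} (1990), 288--306.

\bibitem{Gard83}
R.~J. Gardner, \emph{Symmetrals and X-rays of planar convex bodies}, Arch. Math. (Basel) \textbf{41} (1983), 183--189.

\bibitem{Gard-sets}
R.~J. Gardner, \emph{Sets determined by finitely many X-rays}, Geom. Dedicata \textbf{43} (1992), 1--16.

\bibitem{Gard-poly}
R.~J. Gardner, \emph{X-rays of polygons}, Discrete Comput. Geom. \textbf{7} (1992), 281--293.

\bibitem{Gard-book}
R.~J. Gardner, \emph{Geometric Tomography}, 2nd ed., Cambridge University Press, New York, 2006.

\bibitem{GM}
R.~J. Gardner and P.~McMullen, \emph{On Hammer's X-ray problem}, J. London Math. Soc. (2) \textbf{21} (1980), 171--175.

\bibitem{Giering}
O.~Giering, \emph{Bestimmung von Eibereichen und Eik\"orpern durch Steiner-Symmetrisierungen}, Sitzungsber. Bayer. Akad. Wiss. Math.-Nat. Kl. (1962), 225--253.

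\bibitem{Hammer}
P.~C. Hammer, \emph{Problem 2}, Convexity, Proc. Sympos. Pure Math., vol.~VII, Amer. Math. Soc., Providence, RI, 1963, pp.~498--499.

\bibitem{Klain}
D.~A. Klain, \emph{Steiner symmetrization using a finite set of directions}, Adv. in Appl. Math. \textbf{48} (2012), 340--353.

\bibitem{KV}
A.~Kuba and A.~Vol\v{c}i\v{c}, \emph{Characterisation of measurable plane sets which are reconstructable from their two projections}, Inverse Problems \textbf{4} (1988), 513--527.

\bibitem{Lorentz}
G.~G. Lorentz, \emph{A problem of plane measure}, Amer. J. Math. \textbf{71} (1949), 417--426.

\bibitem{Ulivelli}
J.~Ulivelli, \emph{Iterated Steiner symmetrization of convex bodies always converges in shape}, arXiv:2611.21167 (2026).

\end{thebibliography}

\end{document}
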